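\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Octahedral moves on one-factorizations of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two one-factorizations of $K_n$ are connected by $O(n^3)$ Jacobson--Matthews moves, that is, by adding octahedra while at most one entry is negative. This settles the case of one-factorizations in a conjecture of Cameron, and it gives an irreducible Markov chain on one-factorizations whose stationary distribution is uniform. We also show that for Latin cubes no bounded number of negative entries is enough.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Ryser \cite{Ry} says that two $0/1$ matrices with equal row and column sums can be joined by interchanges in $2\times2$ submatrices. The three-dimensional analogue is false, since a Latin square need not have a $2\times 2$ subsquare. Jacobson and Matthews \cite{JM} repaired it by letting one entry of the incidence array be $-1$. They proved that any two Latin squares of the same order are then joined by changes in $2\times2\times2$ subarrays, and their random walk has become the standard way to generate random Latin squares. Cameron \cite{Ca} observed that the same moves make sense for one-factorizations of complete graphs, for Steiner triple systems, and for the versions of these designs with higher index. He conjectured that the moves connect these designs as well. We take up two questions about such moves.
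\begin{itemize}
\item Do the moves of Jacobson and Matthews connect all one-factorizations of $K_n$?
\item Does a bounded number of negative entries still suffice one dimension higher, for Latin cubes?
\end{itemize}

Let $n\geq4$ be even, let $V$ be a set of $n$ vertices and let $C$ be a set of $n-1$ colors. A \emph{cell} is a pair $(xy,c)$, where $xy$ is an edge of the complete graph on $V$ and $c\in C$. The \emph{line} $xy$ consists of the cells on the edge $xy$. The \emph{line} $(x,c)$ consists of the cells of color $c$ whose edge contains $x$. An \emph{array} is an integer function on the cells which sums to $1$ on every line. It is \emph{proper} if it is nonnegative. Thus proper arrays are the one-factorizations of $K_n$ with factors labeled by $C$. An array is \emph{improper} if it equals $-1$ at one cell, its \emph{negative cell}, and is nonnegative elsewhere. A \emph{state} is a proper or improper array.

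Two lines share at most one cell, so no value of a state exceeds $1$. We call a cell \emph{full} if its value is $1$. Each of the three lines through the negative cell has two full cells, and every other line has exactly one.

For distinct vertices $x,x',y,y'$ and distinct colors $c,c'$, the \emph{octahedron} $(x-x')(y-y')(c-c')$ is the function with the values
\begin{align*}
+1 &\ \text{ on }\ (xy,c),\ (x'y',c),\ (x'y,c'),\ (xy',c'),\\
-1 &\ \text{ on }\ (x'y,c),\ (xy',c),\ (xy,c'),\ (x'y',c'),
\end{align*}
and $0$ elsewhere. It sums to $0$ on every line. A \emph{move} from a state $X$ is made as follows. If $X$ is proper, choose any cell $(xy,c)$ of value $0$. If $X$ is improper, let $(xy,c)$ be its negative cell. Choose $x',y',c'$ so that $(x'y,c)$, $(xy',c)$ and $(xy,c')$ are full, and add $(x-x')(y-y')(c-c')$ to $X$. Here $x'\neq y'$, because the line $(x',c)$ has only one full cell. The result is a state whose only possible negative cell is $(x'y',c')$. A move at that cell leads back to $X$. Our main result answers the first question.

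\begin{theorem}\label{thm:main}
Any two states, and in particular any two one-factorizations of $K_n$, are connected by a sequence of at most $6n^3$ moves.
\end{theorem}

The closest earlier work is that of Drizen \cite{Dr}. He proved Cameron's conjecture for Latin squares of every index, and for generalized one-factorizations with certain parameters. To our knowledge, the case of ordinary one-factorizations has remained open. Kaski, Medeiros, \"Osterg\aa rd and Wanless \cite{KMOW} studied which one-factorizations are connected by cycle switches alone. Dotan and Linial \cite{DL} gave hill-climbing algorithms which provably find a one-factorization, but these are not shown to sample uniformly. Theorem \ref{thm:main} has the following consequence for sampling.

\begin{theorem}\label{thm:walk}
Consider the random walk on states which makes a uniformly chosen move at each step. The proper states that it visits form an irreducible Markov chain with uniform stationary distribution. In the stationary chain, the expected number of moves between two consecutive proper states is less than $4n$.
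\end{theorem}

The second question has a negative answer. A \emph{Latin cube} of order $p$ is a function $(\mathbb Z/p)^4\to\{0,1\}$ which sums to $1$ on every axis-parallel line. The analogue of an octahedron is a tensor $\bigotimes_{i=1}^4(e_{a_i}-e_{b_i})$ with $a_i\neq b_i$, which we call a \emph{cross-polytope}.

\begin{theorem}\label{thm:cube}
Let $k\geq1$ and let $p>4^{4k+8}$ be a prime. There is a Latin cube of order $p$ from which no other Latin cube can be reached by adding cross-polytopes, one at a time, so that at most $k$ entries are negative at every stage.
\end{theorem}

Our method has a parallel in the work of Murai and Suzuki \cite{MS} on balanced triangulations of surfaces. There the moves are the cross-flips of Izmestiev, Klee and Novik \cite{IKN}, which also exchange one part of an octahedron for the rest. Murai and Suzuki delete a class of vertices, so that the moves become operations on a bipartite graph. They then interchange an operation with the inverse of another one, treating by hand the cases where the two overlap \cite[Lemma 2.1]{MS}. Both steps have analogues here. Deleting two vertices leaves a bipartite graph formed by their links, and our key lemma interchanges an operation on one such graph with the removal of the negative cell in another.

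Lemma \ref{lm:two}, the row-by-row scheme, and the device of removing the negative cell temporarily come from the proofs for Latin squares \cite{JM,AM}. In a Latin square, operations on disjoint pairs of rows involve disjoint cells, so they commute. In a one-factorization every row is also a column, and they do not commute. The key lemma overcomes this difficulty.

Section \ref{sect:rows} introduces the operations on two rows and proves the key lemma. Section \ref{sect:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sect:walk} we prove Theorems \ref{thm:walk} and \ref{thm:cube} and explain which cases of Cameron's conjecture remain open.

\section{Operations on two rows}\label{sect:rows}

Fix two distinct vertices $a$ and $b$. For an array $X$, define the \emph{rows} $X_a$ and $X_b$ by
\[
X_a(y,c)=X(ay,c),\qquad X_b(y,c)=X(by,c)\qquad (y\in V\setminus\{a,b\},\ c\in C).
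\]
We regard them both as matrices and as weighted bipartite graphs on $(V\setminus\{a,b\})\sqcup C$. They have the same degrees, namely $1$ at each vertex $y$ and $1-X(ab,c)$ at each color $c$.

Two arrays $X$ and $Y$ are \emph{$ab$-related} if they agree on all edges, except possibly those with exactly one end in $\{a,b\}$. This is an equivalence relation. If it holds, then the sums on the lines $(y,c)$ give $X_a+X_b=Y_a+Y_b$. Exchanging the rows $X_a$ and $X_b$ produces an array which is $ab$-related to $X$.

\begin{lemma}\label{lm:two}
Let $X$ be a state.
\begin{itemize}
\item[(i)] If $(ay,c)$ is negative and $(by,c)$ is full, then $X$ is $ab$-related to a proper state.
\item[(ii)] If $X$ is $ab$-related to a proper state $Y$, then $X$ and $Y$ are connected by at most $n$ moves.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The edge $ab$ has a single color $c_0$, and $M=X_a+X_b$ is nonnegative. So $M$ is a bipartite multigraph in which $c_0$ is isolated and all other degrees are $2$. It splits into two matchings, each covering everything except $c_0$. Taking these as the rows of $a$ and $b$ gives the required state.

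(ii) Put $E=Y_a-X_a=X_b-Y_b$. This matrix has zero line sums, and the sum $\|E\|$ of the absolute values of its entries is at most $2n$. Suppose $E\neq0$. If $X$ is proper, choose $(y,c)$ with $E(y,c)>0$. If $X$ is improper, then its negative cell lies in one of the two rows, and by symmetry we may call it $(ay,c)$. Again $E(y,c)>0$.

Choose $c'$ and $y'$ with $E(y,c')<0$ and $E(y',c)<0$. Since $Y$ is proper, the cells $(by,c)$, $(ay,c')$ and $(ay',c)$ are full in $X$, and $(ay,c)$ is not. Hence adding $(a-b)(y-y')(c-c')$ is a move. The new state is $ab$-related to $Y$. Three entries of $E$ move one unit toward zero and a fourth changes by one, so $\|E\|$ drops by at least $2$. The assertion follows by induction.
\end{proof}

In particular, two states which are $ab$-related to the same proper state are connected by at most $2n$ moves.

Now let $X$ be a state, and let $b,b'$ be distinct vertices such that no negative cell lies on the edge $bb'$. A \emph{$bb'$-cycle} of $X$ is a set of full cells
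\[
(by_i,c_i),\quad (b'y_i,c_{i+1})\qquad(i\in\mathbb Z/\ell,\ \ell\geq2),
\]
where the $y_i$ are distinct vertices outside $\{b,b'\}$ and the $c_i$ are distinct colors. To \emph{switch} the cycle is to subtract $1$ from these cells and to add $1$ to the cells $(b'y_i,c_i)$ and $(by_i,c_{i+1})$. The result is a state which is $bb'$-related to $X$.

If we carried out a switch as in Lemma \ref{lm:two}, it would in general need a negative cell of its own. The key lemma says that a switch can be realized by moves even when a negative cell is already present.

\begin{lemma}\label{lm:key}
If $Y$ is obtained from a state $X$ by switching a $bb'$-cycle, then $X$ and $Y$ are connected by at most $4n+2$ moves.
\end{lemma}

\begin{proof}
Put $D=Y-X$ and $K=\{y_1,\dots,y_\ell\}$. If $X$ is $bb'$-related to a proper state, then so is $Y$, and $2n$ moves suffice. By Lemma \ref{lm:two}(i) and the symmetry between $b$ and $b'$, two cases remain.

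\medskip
\noindent[Case 1] Suppose that the negative cell is $(xy,c)$ with $x,y\notin\{b,b'\}$.

There are four distinct vertices $z$ for which $(zx,c)$ or $(zy,c)$ is full. Choose one outside $\{b,b'\}$. By symmetry we may assume that $(zy,c)$ is full. The switch changes neither $(xy,c)$ nor $(zy,c)$. So by Lemma \ref{lm:two}(i), each of $X$ and $Y$ is $xz$-related to a proper state.

We will find a proper state $X'$ and a state $Y'$ such that
\[
X\ \stackrel{xz}{\longleftrightarrow}\ X'\ \stackrel{bb'}{\longleftrightarrow}\ Y'\ \stackrel{xz}{\longleftrightarrow}\ Y,
\]
where each arrow joins states that are related for the indicated pair. By Lemma \ref{lm:two}(ii), the three arrows then cost at most $n$, $n$ and $2n$ moves.

Every edge at $b$ or $b'$ has a single color in $X$. The switch exchanges the colors of $bu$ and $b'u$ for all $u\in K$. Let $X'$ be any proper state $xz$-related to $X$. Since $X'_x+X'_z=X_x+X_z$, the edges $bx,bz$ together carry the same two colors in $X'$ as in $X$. The same holds for $b'x,b'z$. All other edges at $b$ or $b'$ have the same color in $X'$ as in $X$. We distinguish two subcases.

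(A) $K$ contains both or neither of $x$ and $z$: In $X$, the edges from $b$ to $K$ carry the same set of colors as the edges from $b'$ to $K$. By the preceding paragraph, this is also true in $X'$. Hence exchanging the colors of $bu$ and $b'u$ for all $u\in K$ turns $X'$ into a proper state $Y'$, which is $bb'$-related to $X'$. The states $Y'$ and $Y$ agree on $xz$ and on every edge which avoids $x$ and $z$, so they are $xz$-related.

(B) $K$ contains exactly one of $x$ and $z$: Call this vertex $s$, and let $(bs,\beta)$ and $(b's,\beta')$ be the two cells of the cycle at $s$. One of $(b'x,\beta')$ and $(b'z,\beta')$ is full in $X'$. After exchanging the rows $X'_x$ and $X'_z$ if necessary, we may assume that $(b's,\beta')$ is full in $X'$. Then every cell of the cycle is full in $X'$, with the possible exception of $(bs,\beta)$. Therefore the array $Y'=X'+D$ is a state, with $(bs,\beta)$ as its only possible negative cell. It is $bb'$-related to $X'$. It is also $xz$-related to $Y$, because $Y'-Y=X'-X$.

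\medskip
\noindent[Case 2] Suppose that the negative cell is $(bv,c)$ and that $(b'v,c)$ is not full.

The switch does not change the negative cell. We choose three full cells which are not on the cycle.

First, the line $bv$ has two full cells and at most one of them is on the cycle. Let $(bv,c')$ be one which is not.

Second, the line $(b,c)$ has a full cell $(bv',c)$ with $v'\neq b'$ which is not on the cycle. Indeed, this line has two full cells. If neither is $(bb',c)$, then at most one of them is on the cycle. If one is $(bb',c)$, then that is the only full cell of the line $(b',c)$. In this case the color $c$ does not occur on the cycle, and we take the other cell.

Third, let $(xv,c)$ be any full cell of the line $(v,c)$. By assumption, $x\notin\{b,b'\}$.

Put $O=(b-x)(v-v')(c-c')$. The three chosen cells are full in both $X$ and $Y$, so $X\to X+O$ and $Y\to Y+O$ are moves. The fourth cell lowered by $O$ is $(xv',c')$, and $x,v'\notin\{b,b'\}$. Hence our cycle is still a $bb'$-cycle of $X+O$, and switching it gives $Y+O$. The state $X+O$ is either proper or covered by Case 1. So $X+O$ and $Y+O$ are connected by at most $4n$ moves, which completes the proof.
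\end{proof}

We will use Lemma \ref{lm:key} to bring a prescribed cell into the row of the negative cell.

\begin{lemma}\label{lm:bring}
Let $X$ be a state with negative cell $(bv,c)$, and let $g\notin\{b,v\}$ be a vertex such that $(gv,c)$ is not full. Let $(gy,d)$ be a full cell with $y\neq b$, and suppose that $y=v$ or $d=c$. Then at most $4n+2$ moves lead from $X$ to a $bg$-related state in which $(by,d)$ is full and $(bv,c)$ is still the negative cell.
\end{lemma}

\begin{proof}
The matrix $E=X_b-X_g$ has zero line sums. Direct each positive entry $(u,\gamma)$ from $u$ to $\gamma$, and each negative entry from $\gamma$ to $u$, with multiplicity $|E(u,\gamma)|$. In this digraph all in-degrees equal the corresponding out-degrees, so every arc lies on a directed cycle.

We have $(y,d)\neq(v,c)$, so $(gy,d)$ is the only full cell of the line $(y,d)$. Thus $E(y,d)=-1$, and also $E(v,c)=-1$. The two corresponding arcs have the same head or the same tail. Hence a simple directed cycle through the first arc avoids the second. Its positive entries are full cells of the row $X_b$, and its negative entries are full cells of the row $X_g$. So it is a $bg$-cycle containing $(gy,d)$, and switching it does not change $(bv,c)$. Now apply Lemma \ref{lm:key}.
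\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We make two one-factorizations agree on larger and larger complete subgraphs. Say that two states \emph{agree inside} $U\subset V$ if they agree on all cells whose edge has both ends in $U$.

\begin{theorem}\label{thm:step}
Let $X$ and $T$ be proper states which agree inside $U$, and let $a\in V\setminus U$. Then at most $|U|(11n+4)$ moves lead from $X$ to a proper state which agrees with $T$ inside $U\cup\{a\}$.
\end{theorem}

This implies Theorem \ref{thm:main}. Indeed, by Lemma \ref{lm:two} every improper state is within $n$ moves of a proper one. Applying Theorem \ref{thm:step} for $|U|=0,1,\dots,n-1$ therefore connects any two states by at most
$2n+\binom n2(11n+4)\leq6n^3$ moves.

\begin{proof}[Proof of Theorem \ref{thm:step}]
Put $F=V\setminus(U\cup\{a\})$. We use the following observation throughout: passing to an $fg$-related state with $f,g\in F$ changes nothing inside $U\cup\{a\}$.

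Let $Z$ be a state with no negative cell on an edge at $a$. Write $Z[au]$ for the color of the edge $au$, and put $A(Z)=\{Z[au]:u\in U\}$. This set has $|U|$ elements. Call $u\in U$ \emph{wrong} if $Z[au]\neq T[au]$.

The moves are grouped into \emph{rounds}. Each round begins and ends at a proper state which agrees with $T$ inside $U$. It consists of one or more \emph{steps}, each of which lowers the number of wrong vertices, followed by the removal of the negative cell if there is one.

Let $Z$ be the state at the beginning of a round, and suppose that it has a wrong vertex. If $A(Z)\neq A(T)$, choose $v\in U$ with $Z[av]\notin A(T)$. Otherwise choose any wrong vertex $v$. Put $\gamma=Z[av]$. The color $\gamma$ stays fixed during the round, and the following conditions hold before each step.
\begin{itemize}
\item[(a)] $Z$ agrees with $T$ inside $U$.
\item[(b)] The vertex $v\in U$ is wrong, and $Z[av]=\gamma$.
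\item[(c)] $Z$ is proper, or its negative cell is $(bv,\gamma)$ for some $b\in F$.
\item[(d)] $\gamma\notin A(T)$ or $A(Z)=A(T)$.
\end{itemize}

We describe a step. Let $c=T[av]$, so that $c\neq\gamma$, and let $(gv,c)$ be the unique full cell of the line $(v,c)$. Then $g\neq a$ by (b). Also $g\notin U$ by (a), because the edge of color $c$ at $v$ in $T$ is $av$. Thus $g\in F$.

If $Z$ is proper, put $b=g$. If $Z$ is improper and $g\neq b$, then $c$ is the only color on the edge $gv$, so $(gv,\gamma)$ is not full. We then apply Lemma \ref{lm:bring} to the cell $(gv,c)$, which preserves (a)--(d). So, after at most $4n+2$ moves, we may assume that $(bv,c)$ is full.

Let $(aw,c)$ be the full cell of the line $(a,c)$. Then $w\neq v$. Also $w\neq b$, since $(bv,c)$ is the only full cell of the line $(b,c)$. Put
\[
Z'=Z+(a-b)(v-w)(c-\gamma).
\]
This octahedron raises $(bv,\gamma)$. It lowers the full cells $(bv,c)$, $(aw,c)$, $(av,\gamma)$, and also $(bw,\gamma)$. Hence $Z'$ is a state whose only possible negative cell is $(bw,\gamma)$. Since $(av,\gamma)$ is full in $Z$, condition (c) and Lemma \ref{lm:two}(i) show that $Z$ is $ab$-related to a proper state. So is $Z'$, and hence $Z$ and $Z'$ are connected by at most $2n$ moves. This completes the step.

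The state $Z'$ agrees with $T$ inside $U$. On the edges at $a$, passing from $Z$ to $Z'$ only exchanges the colors of $av$ and $aw$. Thus $v$ is no longer wrong. If $w\in U$, then $w$ was wrong in $Z$, because $Z[aw]=T[av]$. So the number of wrong vertices has decreased.

If $Z'$ is proper, the round ends. If $Z'$ is improper and $w$ is a wrong vertex of $Z'$, then $A(Z')=A(Z)$ and conditions (a)--(d) hold for $Z'$ and $w$, so we make another step. In the two remaining cases we remove the negative cell $(bw,\gamma)$ without changing anything inside $U\cup\{a\}$.

\medskip
\noindent[Case 1] Suppose that $w\in U$ and $T[aw]=\gamma$.

Besides $(aw,\gamma)$, the line $(w,\gamma)$ has a second full cell $(zw,\gamma)$. Since $Z'$ agrees with $T$ inside $U$, we have $z\in F$. By Lemma \ref{lm:two}, at most $n$ moves lead from $Z'$ to a $bz$-related proper state.

\medskip
\noindent[Case 2] Suppose that $w\in F$.

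Then $c\in A(T)\setminus A(Z)$, so (d) gives $\gamma\notin A(T)$. Put $W=F\cup\{a\}$. Summing over the lines of color $\gamma$ shows that every array $Y$ satisfies
\[
2\sum_{e\subset W}Y(e,\gamma)-2\sum_{e\subset U}Y(e,\gamma)=|W|-|U|,
\]
where $e$ runs over edges. Therefore
\[
\sum_{e\subset W}Z'(e,\gamma)=\sum_{e\subset W}T(e,\gamma)\geq1.
\]
The last inequality holds because the edge of color $\gamma$ at $a$ in $T$ lies in $W$. In the left-hand sum, the cells $(aw,\gamma)$ and $(bw,\gamma)$ cancel. So $Z'$ has another full cell $(gh,\gamma)$ with $g,h\in W$. The line $(a,\gamma)$ has only one full cell, and hence $g,h\in F$.

If the edge $gh$ meets $bw$, we may assume that $h\in\{b,w\}$. By Lemma \ref{lm:two}(i), $Z'$ is $bg$-related to a proper state when $h=w$, and $wg$-related to a proper state when $h=b$.

If $gh$ is disjoint from $bw$, then $(gw,\gamma)$ is not full, and we apply Lemma \ref{lm:bring} to the cell $(gh,\gamma)$. This gives a $bg$-related state in which $(bw,\gamma)$ is negative and $(bh,\gamma)$ is full. By Lemma \ref{lm:two}(i), that state is $wh$-related to a proper state.

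All the pairs used here lie in $F$, and we reach a proper state in at most $5n+2$ moves.

\medskip
We repeat rounds until no wrong vertex is left. There are at most $|U|$ steps in all, and hence at most $|U|$ rounds. A step costs at most $6n+2$ moves and the end of a round costs at most $5n+2$, which gives the stated bound.
\end{proof}

\begin{remark}
The bound in Theorem \ref{thm:main} is within a factor $O(n)$ of the truth. A move changes eight cells, while permuting the colors of a proper state cyclically changes $n(n-1)$ cells.
\end{remark}

\section{Random walks and necessary negative cells}\label{sect:walk}

We first derive the statement on the random walk.

\begin{proof}[Proof of Theorem \ref{thm:walk}]
A proper state admits $N=\binom n2(n-2)$ moves, one for each cell of value $0$. An improper state admits $8$ moves. Pairing each move with its reverse, we obtain an undirected multigraph on the states, which is connected by Theorem \ref{thm:main}. Our walk is the simple random walk on this multigraph, so its stationary distribution is proportional to the degree. The chain induced on the proper states is therefore irreducible, with uniform stationary distribution.

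Let $P$ and $I$ be the numbers of proper and improper states. By Kac's formula, the expected number of moves between consecutive proper states is $1+8I/(NP)$. It remains to bound $I$.

For an improper state $X$ there are four tuples $(x,y,z,c)$ such that $(xy,c)$ is negative and $(zy,c)$ is full. Fix one, and consider $M=X_x+X_z$, which is a disjoint union of even cycles and one isolated color. At $y$ and at $c$, both edges of $M$ belong to the row $X_x$. At every other point of these cycles, one edge belongs to each row. By parity, $y$ and $c$ lie on the same cycle, and the division of this cycle between the two rows is determined by $M$, $y$ and $c$.

Choose a proper state $X'$ which is $xz$-related to $X$ and divides all the other cycles as $X$ does. Then $X$ can be recovered from $(X',x,y,z,c)$. Hence
\[
4I\leq n(n-1)(n-2)\cdot(n-1)P=2(n-1)NP,
\]
and so $1+8I/(NP)\leq 4n-3$.
\end{proof}

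Next we turn to Latin cubes. As in the negative result of \cite{MS}, we show that everything reachable from a rigid starting point is a small modification of it. The rigidity comes from the fact that a Latin trade in a cyclic group of large prime order cannot be small, which is due to Dr\'apal and Kepka \cite{DK}. We prove the form of it that we need.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $X_0$ be the indicator function of the equation $y_1+y_2+y_3+y_4=0$ in $(\mathbb Z/p)^4$. For an integer function $X$ with all line sums $1$, put $D=X-X_0$. Let $A_i(X)$ be the set of $i$th coordinates of the points in the support of $D$. We claim that if $|A_i(X)|\leq k+2$ for all $i$, then for each $i$ and each $a\in A_i(X)$ the slice $y_i=a$ contains a negative entry of $X$.

The union of the sets $A_i(X)$ has at most $4k+8$ elements. By Dirichlet's approximation theorem, there is an integer $t$ with $1\leq t\leq4^{4k+8}<p$ such that, for each $y$ in this union, $ty$ has an integer representative $\tilde y$ with $|\tilde y|<p/4$. On the product of the sets $A_i(X)$, define
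\[
q=(\tilde y_1+\tilde y_2+\tilde y_3+\tilde y_4)^2.
\]
Then $q=0$ exactly where $X_0=1$.

Suppose that $X$ is nonnegative on the slice $y_i=a$. On this slice, $q$ is a sum of terms each of which is independent of one of the three remaining coordinates. Since $D$ has zero line sums, the sum of $Dq$ over the slice is $0$. But $D=X\geq0$ wherever $q>0$. Hence, on this slice, $D$ is supported where $X_0=1$. Each line contains only one such point, so $D$ vanishes on the slice. This contradicts $a\in A_i(X)$ and proves the claim.

Now start from $X_0$ and add cross-polytopes, keeping at most $k$ entries negative. We show by induction that $|A_i(X)|\leq k$ for all $i$ at every stage. Adding a cross-polytope enlarges each $A_i$ by at most two elements, so the claim applies to the next function. It shows that each $|A_i|$ is at most the number of negative entries, and hence at most $k$. If we arrive at a Latin cube $X$, then the claim gives $A_i(X)=\emptyset$, so $X=X_0$.
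\end{proof}

We end with two remarks on the rest of Cameron's conjecture and a question.

\begin{remark}
We have not proved the conjecture for Steiner triple systems, nor have we treated designs of higher index. For triple systems the sum of two links need not be bipartite, and Lemma \ref{lm:two}(i) fails when it has odd cycles. Partial results in that case are due to Drizen, Grannell and Griggs \cite{DGG}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does apply to two Steiner triple systems on the same $2w+1$ points which share a subsystem of order $w\geq3$. The blocks outside the subsystem form a one-factorization of the complete graph on the other $w+1$ points, whose colors are the points of the subsystem. Our moves are then Cameron's moves for triple systems, so the two systems are connected.
\end{remark}

\begin{question}
Does the lazy version of the random walk in Theorem \ref{thm:walk} mix in time polynomial in $n$?
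\end{question}

\end{document}
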